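\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\lw}{l_{\varepsilon}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Synchronized interval in large networks: The largest possible
width and the optimal number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how wide the interval of coupling parameter with stable
synchronization can be in a large undirected and unweighted network,
when the master stability function is negative on
$(\alpha_1,\alpha_2)$. For Erd\H{o}s--R\'enyi networks we find the
asymptotically exact optimal number of edges, which corrects an earlier
estimate by a constant factor. The best width in this ensemble vanishes
as $1/\ln N$. We then optimize over all networks, using a new
inequality for the extreme Laplacian eigenvalues that involves no
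degrees. The width is asymptotically at most
$(\alpha_2^{1/3}-\alpha_1^{1/3})^3/4$. For $\alpha_2/\alpha_1\le35$,
which includes standard R\"ossler and Lorenz systems, we solve the
problem exactly: random regular networks of an explicit degree are
asymptotically optimal, and fewer edges per node cannot give the same
width. At $\alpha_2/\alpha_1=38$ random regular networks are no longer
optimal.
\end{abstract}

\maketitle

Whether identical oscillators on a network can synchronize depends on
both the oscillators and the network. The master stability function
(MSF) of Pecora and Carroll~\cite{PC} separates these two ingredients.
For many chaotic systems the MSF is negative only on a bounded
interval, so synchronization is lost when the coupling is too weak and
also when it is too strong. A network with a wide range of admissible
couplings tolerates large errors in the coupling parameter.

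Most work on optimal structure concerns the ratio
$\lambda_N/\lambda_2$ of the extreme nonzero Laplacian
eigenvalues~\cite{BP}. Numerical minimization at a fixed number of
edges gives homogeneous networks resembling Ramanujan
graphs~\cite{Donetti}, while optimal directed networks are known
exactly~\cite{NM}. On the mathematical side, the Alon--Boppana
bound~\cite{Nilli} limits $\lambda_2$ in regular networks, and
Friedman~\cite{Friedman} proved that random regular networks reach this
limit. There are extensions to irregular and weighted
networks~\cite{Hoory,ST}. Recently Ma, Tang, Wang and
Zheng~\cite{MTWZ} proved the sharp asymptotic bound on
$\lambda_N/\lambda_2$ for regular networks, and showed that its
analogue for a given mean degree can fail. These bounds are stated in
terms of a prescribed degree or mean degree.

The width of the synchronized interval is a different objective.
Unlike the eigenvalue ratio, it is poor for the complete network, and
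so it selects a number of edges. Acharyya~\cite{Acharyya} observed this
optimum numerically in random networks and estimated its position from
a Gaussian approximation of the eigenvalues. The question of the best
structure was left aside there.

In this article we first obtain the exact asymptotic optimum for
Erd\H{o}s--R\'enyi (ER) networks (Theorem~\ref{thm:ER}). This is a
short consequence of known estimates. Our main results concern all
networks, with no restriction on structure or on the number of edges.
Theorem~\ref{thm:ineq} is a spectral inequality that bounds the width
for every MSF of this type. Theorem~\ref{thm:main} gives the exact
optimal width, and the least number of edges that achieves it, when
$\alpha_2/\alpha_1\le35$. All results are proved for $N\to\infty$. No
simulations are used, and decimal numbers are evaluations of explicit
formulas.

We consider an undirected and unweighted network with $N$ nodes and $E$
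edges, without loops or multiple edges, and the dynamics
\begin{equation}
\dot x_i=F(x_i)-\varepsilon\sum_{j=1}^N L_{ij}H(x_j).
\end{equation}
The Laplacian $L$ has eigenvalues
$0=\lambda_1\le\lambda_2\le\dots\le\lambda_N$. Let the MSF be negative
precisely on $(\alpha_1,\alpha_2)$, with
$0<\alpha_1<\alpha_2<\infty$ fixed. The synchronized interval consists
of those $\varepsilon$ for which
$\varepsilon\lambda_2,\dots,\varepsilon\lambda_N$ all lie in
$(\alpha_1,\alpha_2)$. Its width is
\begin{equation}
\lw=\max\left\{0,\ \frac{\alpha_2}{\lambda_N}
-\frac{\alpha_1}{\lambda_2}\right\},
\end{equation}
with $\lw=0$ for a disconnected network. We write $k_i$ for the degrees
and $\langle\cdot\rangle$ for expectations. For connected networks we
use the standard bounds~\cite{Mohar}
\begin{equation}
\lambda_N\ge k_{\max}+1,\qquad \lambda_2\le\frac{N}{N-1}k_{\min},
\label{std}
\end{equation}
and the fact that at least $\lambda_2|S|(1-|S|/N)$ edges leave any set
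$S$ of nodes.

We begin with ER networks of connection probability $p$. The optimum
lies at a mean degree of order $\ln N$, where the extreme degrees are
governed by Poisson rather than Gaussian tails. Let $I(a)=a\ln a-a+1$.
For $\kappa>1$ let $a_-<1<a_+$ be the two solutions of
$I(a)=1/\kappa$, and put
\begin{equation}
W(\kappa)=\frac1\kappa\left(\frac{\alpha_2}{a_+}
-\frac{\alpha_1}{a_-}\right),\qquad
\psi(a)=\frac{a-1}{a^2\ln a}.
\end{equation}

\begin{theorem}\label{thm:ER}
The equation $\psi(a_-)/\psi(a_+)=\alpha_2/\alpha_1$ has a unique
solution $\kappa^*>1$. Any $p$ that maximizes $\langle\lw\rangle$
satisfies $p\sim\kappa^*\ln N/N$, so the optimal expected number of
edges is asymptotic to $\frac12\kappa^*N\ln N$. The maximum of
$\langle\lw\rangle$ is asymptotic to $W(\kappa^*)/\ln N$.
\end{theorem}

\begin{proof}
Suppose that $Np/\ln N\to\kappa\in[0,\infty]$. We claim that
$\langle\lw\rangle\ln N$ tends to $\max\{0,W(\kappa)\}$ if
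$1<\kappa<\infty$, and to zero otherwise.

Let $1<\kappa<\infty$. By Stirling's formula, a degree lies beyond
$a\kappa\ln N$, on the side away from its mean, with probability
$N^{-\kappa I(a)+o(1)}$. The usual first and second moment argument
(see Ref.~\cite{Bollobas}) gives $k_{\min}/\ln N\to\kappa a_-$ and
$k_{\max}/\ln N\to\kappa a_+$ in probability. If $\mathcal A$ is the
adjacency matrix and $u$ is a unit vector with zero sum, then
\[
u^TLu=\sum_ik_iu_i^2+p-u^T(\mathcal A-\langle\mathcal A\rangle)u .
\]
For $Np\ge\ln N$ one has
$\|\mathcal A-\langle\mathcal A\rangle\|=O(\sqrt{Np})$ with probability
tending to one~\cite{LR}. With Eq.~(\ref{std}), this shows that
$\lambda_2$ and $\lambda_N$ are within $O(\sqrt{\ln N})$ of $k_{\min}$
and $k_{\max}$, a known correspondence~\cite{KOB}. Hence
$\lw\ln N\to\max\{0,W(\kappa)\}$ in probability. For $\kappa=1$ the
same argument gives $k_{\min}=o(\ln N)$, so $\lw=0$ with probability
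tending to one.

We always have $\lw\le\alpha_2/2$ and $\lw\le\alpha_2N/(2E)$. For
$\kappa\ge1$, the event $2E/N<Np/2$ has probability exponentially small
in $N$. Thus the means converge too, and the case $\kappa=\infty$ also
follows. For $\kappa<1$, Chebyshev's inequality gives an isolated node
except with probability at most $N^{\kappa-1+o(1)}$. This proves the
claim.

Differentiating $\kappa I(a_\pm)=1$ gives
$(\kappa a_\pm)'=(a_\pm-1)/\ln a_\pm$, and so
\[
\kappa^2W'(\kappa)=\alpha_1\psi(a_-)-\alpha_2\psi(a_+).
\]
The function $\psi(a)=\int_0^1a^{t-2}dt$ is decreasing. As $\kappa$
goes from $1$ to $\infty$, $a_-$ increases from $0$ to $1$ and $a_+$
decreases from $e$ to $1$. Hence $\psi(a_-)/\psi(a_+)$ decreases
strictly from $\infty$ to $1$, and $W$ has a unique maximum at
$\kappa^*$. This maximum is positive because $W>0$ for large $\kappa$.
Applying the claim to subsequences of maximizers completes the proof.
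\end{proof}

For the R\"ossler system of Ref.~\cite{Acharyya}, $\alpha_1=0.14$ and
$\alpha_2=4.48$, so $\kappa^*\approx2.22$ and
$W(\kappa^*)\approx0.68$. In the same limit, the stationarity condition
of that work becomes
$(\alpha_1+\alpha_2)(3\kappa-2)=\sqrt2(\alpha_2-\alpha_1)\kappa^{3/2}$,
whose relevant root is $\kappa\approx3.19$. The earlier estimate is
therefore asymptotically about $44\%$ too large.

The best ER width still tends to zero. We now ask what an arbitrary
network can achieve. Let $\{x\}$ be the fractional part of $x$, and put
\[
v(x)=\{x\}(1-\{x\}).
\]
This function is $1$-Lipschitz, is at most $1/4$, and vanishes exactly
at the integers.

\begin{theorem}\label{thm:ineq}
Suppose that a sequence of networks with $N\to\infty$ has
$\lambda_2\to A>0$ and $\lambda_N\to B<\infty$. Put
$\gamma=1+\sqrt{AB}$. Then
\begin{equation}
\bigl(\sqrt B-\sqrt A\bigr)^2\ge4+\frac{v(\gamma)}{\gamma}.
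\label{ineq}
\end{equation}
Consequently, every sequence of networks with $N\to\infty$ satisfies
\begin{equation}
\limsup\lw\le\tfrac14\bigl(\alpha_2^{1/3}-\alpha_1^{1/3}\bigr)^3 .
\label{univ}
\end{equation}
\end{theorem}

Thus $\sqrt{\lambda_N}-\sqrt{\lambda_2}$ is asymptotically at least
$2$, and it can equal $2$ only at integer $\gamma$. Every integer
$\gamma=q\ge2$ occurs. By Friedman's theorem~\cite{Friedman}, a random
$(q+1)$-regular network has
\begin{equation}
\begin{split}
\lambda_2&\ge(\sqrt q-1)^2-o(1),\\
\lambda_N&\le(\sqrt q+1)^2+o(1),
\end{split}
\label{fried}
\end{equation}
with probability tending to one~\cite{odd}, and Eq.~(\ref{ineq}) forces
equality in the limit. Its width therefore tends to $\max\{0,w(q)\}$,
where
\begin{equation}
w(\gamma)=\frac{\alpha_2}{(\sqrt\gamma+1)^2}
-\frac{\alpha_1}{(\sqrt\gamma-1)^2},\qquad\gamma>1 .
\end{equation}
Differentiation shows that $w$ increases strictly up to
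$\gamma=\sigma^2$ and decreases strictly afterwards, where
\begin{equation}
\sigma=\frac{\alpha_2^{1/3}+\alpha_1^{1/3}}
{\alpha_2^{1/3}-\alpha_1^{1/3}} .
\end{equation}
The value $w(\sigma^2)$ is the right side of Eq.~(\ref{univ}). That
bound is therefore attained whenever $\sigma^2$ is an integer.

The proof of Theorem~\ref{thm:ineq} uses test vectors that depend only
on the distance from a root, as in Ref.~\cite{Nilli}. Pairing two test
vectors to compare $\lambda_2$ with $\lambda_N$ is the method of
Ref.~\cite{MTWZ} for regular networks. We let the decay rate be set by
the growth of the network, in the spirit of Patterson's
construction~\cite{Patterson}. We also use a quadratic inequality of
Bhatia--Davis type~\cite{BD}, which detects the fluctuations that
integer degrees impose. Integrality is likewise the source of the
quantization found in Ref.~\cite{NM}.

Take a sequence as in Theorem~\ref{thm:ineq}. By Eq.~(\ref{std}) its
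degrees are bounded by a constant $\Delta$. Suppose that node $i$ is at
distance $n$ from a root $o$. We say that $(o,i)$ has \emph{type}
$(b,c)$ if $i$ has $b$ neighbors at distance $n+1$ from $o$ and $c$
neighbors at distance $n-1$. After passing to a subsequence, the number
of pairs of distance $n$ and type $(b,c)$, divided by $N$, has a limit
$\nu_n(b,c)$ for all $n,b,c$. Put $\nu_n=\sum_{b,c}\nu_n(b,c)$. Then
$\nu_0=1$ and $1\le\nu_{n+1}\le\Delta\nu_n$. Counting the edges between
consecutive spheres in two ways gives
\begin{equation}
\sum_{b,c}b\,\nu_n(b,c)=\sum_{b,c}c\,\nu_{n+1}(b,c).
\label{count}
\end{equation}

\begin{lemma}
There are a number $s>1$ and a probability law on the types with the
following properties. The law is a limit of mixtures of the laws
$\nu_n(b,c)/\nu_n$ with $n\ge1$, so that $c\ge1$. It satisfies
$\langle b\rangle=s^2\langle c\rangle$. For both signs,
\begin{equation}
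\bigl\langle(Y_\pm-A)(B-Y_\pm)\bigr\rangle\ge0,
\label{quad}
\end{equation}
where $Y_\pm=(1\pm1/s)(b\pm sc)$.
\end{lemma}

\begin{proof}
Let $s^2=\limsup\nu_n^{1/n}\in[1,\Delta]$. For small $\tau>0$ choose
$m\ge\tau^{-2}$ with $\nu_ms^{-2m}\ge e^{-\tau m}$, and set
\[
u_n=(\mp s)^{-n}e^{-\tau|n-m|}.
\]
The sum $Z=\sum_n\nu_nu_n^2$ is finite and at least $e^{-\tau m}$.
Give type $(b,c)$ the probability $Z^{-1}\sum_n\nu_n(b,c)u_n^2$. This
law is the same for both signs. The term $n=0$ has weight at most
$e^{-\tau m}\le e^{-1/\tau}$. Since $u_n^2/u_{n+1}^2=s^2[1+O(\tau)]$,
Eq.~(\ref{count}) gives
$\langle b\rangle=s^2\langle c\rangle+O(\tau)$.

Fix a root and an integer $K$. Let $\xi_i=u_n$ if $i$ is at distance
$n\le K$ from the root, and $\xi_i=0$ otherwise. The matrix
$(L-\lambda_2)(\lambda_N-L)$ is positive semidefinite on vectors with
zero sum. Hence
\[
\sum_i\bigl[(L-\lambda_2)\xi\bigr]_i\bigl[(\lambda_N-L)\xi\bigr]_i
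\ge-\frac{\lambda_2\lambda_N}{N}\Bigl(\sum_i\xi_i\Bigr)^2 .
\]
For fixed $\tau$ and $K$, the right side tends to zero uniformly in the
root. At a node of type $(b,c)$ and distance $1\le n<K$,
\begin{align*}
(L\xi)_i&=b(u_n-u_{n+1})+c(u_n-u_{n-1})\\
&=u_n\,[Y_\pm+O(\tau)] ,
\end{align*}
and the same holds at the root with $c=0$. Average over the roots and
let $N\to\infty$. Distances $K$ and $K+1$ contribute $O(\nu_Ku_K^2)$,
which vanishes as $K\to\infty$. Dividing by $Z$ gives
Eq.~(\ref{quad}) up to an error $O(\tau)$.

There are finitely many types, so the laws converge along some sequence
$\tau\to0$, and the limit has the stated properties. Finally, $s=1$
would give $Y_-=0$ and $-AB\ge0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Write $T=(\sqrt B-\sqrt A)^2$, $\bar c=\langle c\rangle=1+\eta$,
$g=\bar cs^2$ and $V_\pm=\Var(b\pm sc)$. Then $Y_\pm$ has mean
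$\mu_\pm=\bar c(s\pm1)^2$ and variance $\mu_\pm V_\pm/g$. Dividing
Eq.~(\ref{quad}) by $\mu_\pm$ and rearranging gives
\[
T\ge\frac{(\mu_\pm-\sqrt{AB})^2}{\mu_\pm}+\frac{V_\pm}{g}.
\]
Let $\Gamma=\bar c(s^2-1)$ and $\delta=|\Gamma-\sqrt{AB}|$. We have
$\mu_-<\Gamma<\mu_+$ and $|\mu_\pm-\Gamma|=2\bar c(s\pm1)$. Choose the
upper sign if $\sqrt{AB}\le\Gamma$ and the lower sign otherwise. Then
$|\mu_\pm-\sqrt{AB}|=2\bar c(s\pm1)+\delta$. Since $4/(s\pm1)\ge2/s$,
\begin{equation}
T\ge4+4\eta+\frac{2\delta}{s}+\frac{V_\pm}{g}.
\label{key}
\end{equation}

It remains to bound $V_\pm$. The variable $X=b\pm s(c-1)$ has variance
$V_\pm$ and mean $\bar X=g\pm s\eta$. It is an integer when $c=1$, and
$c\ge2$ has probability at most $\eta$. Let $j=\lfloor\bar X\rfloor$.
The product $(X-j)(X-j-1)$ is nonnegative at integers and is always at
least $-1/4$. Its mean is $V_\pm-v(\bar X)$. Hence
$V_\pm\ge v(\bar X)-\eta/4$.

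From $g=\Gamma+1+\eta$ we get $|g-\gamma|\le\delta+\eta$, and so
\begin{gather*}
V_\pm\ge v(\gamma)-\delta-\left(s+\tfrac54\right)\eta,\\
\frac{v(\gamma)}{g}\ge\frac{v(\gamma)}{\gamma}-\frac{\delta+\eta}{4g}.
\end{gather*}
As $g\ge s^2>1$, these give
\[
\frac{V_\pm}{g}\ge\frac{v(\gamma)}{\gamma}
-\frac{5\delta}{4s}-\frac{5\eta}{2}.
\]
Substitution in Eq.~(\ref{key}) proves Eq.~(\ref{ineq}).

Now suppose that $\lw\to\ell>0$ along a sequence. Then
$\lambda_N\le\alpha_2/\lw$ is bounded, and
$\lambda_2>\alpha_1\lambda_N/\alpha_2\ge2\alpha_1/\alpha_2$. Along a
subsequence the hypotheses of Eq.~(\ref{ineq}) therefore hold. Put
$A_0=(\sqrt\gamma-1)^2$ and $B_0=(\sqrt\gamma+1)^2$. Then $AB=A_0B_0$
and $A+B-A_0-B_0=T-4\ge0$, so
\begin{equation}
A=A_0(1-y),\qquad B=\frac{B_0}{1-y}
\label{param}
\end{equation}
for some $0\le y<1$, with $y=0$ only if $T=4$. Hence
$\ell\le w(\gamma)\le w(\sigma^2)$, which is Eq.~(\ref{univ}).
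\end{proof}

When $\sigma^2$ is not an integer, one might hope to improve on regular
networks by mixing two degrees. The last term of Eq.~(\ref{ineq}) is
the price of doing so. For $\alpha_2/\alpha_1\le35$ this price always
exceeds the gain. Define
\begin{equation}
M=\max_{q=2,3,\dots}w(q)>0,\qquad d^*=q^*+1,
\end{equation}
where $q^*$ is the smallest maximizer. It is one of the integers
adjacent to $\sigma^2$.

\begin{theorem}\label{thm:main}
Let $\alpha_2/\alpha_1\le35$.

(i) The largest width among all networks with $N$ nodes tends to $M$ as
$N\to\infty$. The width of a random $d^*$-regular network tends to $M$
in probability.

(ii) Every sequence of networks with $N\to\infty$ and $\lw\to M$ has
$E\ge[d^*-o(1)]N/2$. If $E\sim d^*N/2$, then all but $o(N)$ nodes have
degree exactly $d^*$.
\end{theorem}

\begin{proof}[Proof of (i)]
Equation~(\ref{fried}) gives the lower bound. For the upper bound, take
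a subsequence with $\lambda_2\to A$, $\lambda_N\to B$ and
$\lw\to\ell\ge M$. We show that $\gamma$ is an integer. Then
Eq.~(\ref{param}) gives $\ell\le w(\gamma)\le M$, so that $\ell=M$,
$w(\gamma)=M$ and $T=4$.

Suppose instead that $\gamma=j+\theta$ with $j$ an integer and
$0<\theta<1$. Then $y>0$ and $w(\gamma)>\ell\ge M$. By the shape of
$w$, this requires $j<\sigma^2<j+1$. Since
$\alpha_2/\alpha_1\le35<(2+\sqrt3)^3$, we have $\sigma^2>3$, and so
$j\ge3$. Write $r=\sqrt\gamma$ and $v=\theta(1-\theta)$.

We first show that $y\ge v/(4.06\,r^3)$. Otherwise $y<1/(16r^3)<1/83$.
Together with $(r+1)^2/r^4<0.83$, this gives $B_0y/(1-y)<0.06\,r$. Then
\[
T-4=y\left(4r+\frac{B_0y}{1-y}\right)<4.06\,ry<\frac v\gamma ,
\]
contrary to Eq.~(\ref{ineq}).

Next, $AB\ell=\alpha_2A-\alpha_1B$ and $B\ge B_0(1+y)$. Therefore
\begin{equation}
0\le(\gamma-1)^2(\ell-M)\le\Phi(\gamma)-\frac{v\,h}{4.06},
\label{loss}
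\end{equation}
where
\begin{align*}
h&=\frac{\alpha_2(r-1)^2+\alpha_1(r+1)^2}{r^3},\\
\Phi(\gamma)&=(\gamma-1)^2[w(\gamma)-M]\\
&=(\alpha_2-\alpha_1)(\gamma+1)-2(\alpha_1+\alpha_2)\sqrt\gamma\\
&\quad-M(\gamma-1)^2 .
\end{align*}
The second divided difference of the square root at $j,j+1,\gamma$ is
$-1/\Pi$, where
\begin{align*}
\Pi&=(\sqrt j+\sqrt{j+1})(\sqrt j+r)(r+\sqrt{j+1})\\
&\le\Pi_j:=2\sqrt{j+1}\,(\sqrt j+\sqrt{j+1})^2 .
\end{align*}
Interpolation between $j$ and $j+1$ thus gives the identity
\[
\Phi(\gamma)=(1-\theta)\Phi(j)+\theta\Phi(j+1)
+v\Bigl[M-\frac{2(\alpha_1+\alpha_2)}{\Pi}\Bigr].
\]
Both $\Phi(j)$ and $\Phi(j+1)$ are nonpositive. Hence Eq.~(\ref{loss})
implies
\begin{equation}
\frac{2(\alpha_1+\alpha_2)}{\Pi_j}+\frac{h}{4.06}
\le M+\frac{\Phi(j)}{\theta}\le M .
\label{nec}
\end{equation}
For the given $A$ and $B$, this derivation applies to any
$\alpha_1,\alpha_2$ for which $\alpha_2/B-\alpha_1/A\ge M$. We now
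contradict Eq.~(\ref{nec}) in three cases. A common rescaling of
$\alpha_1$ and $\alpha_2$ changes nothing.

\emph{Case $j\ge5$.} Rescale so that $\alpha_2=(\sigma+1)^3$ and
$\alpha_1=(\sigma-1)^3$. Then $M\le w(\sigma^2)=2$. With
$t=\sqrt j<\sigma$,
\[
rh\ge(t+1)^3\Bigl(1-\frac1r\Bigr)^2+(t-1)^3\Bigl(1+\frac1r\Bigr)^2 .
\]
The right side increases with $r$ for $r\ge t$, and equals $2(j-1)^2/t$
at $r=t$. Also $\alpha_1+\alpha_2\ge2t(j+3)$ and
$\Pi_j\le8(j+1)^{3/2}$. The left side of Eq.~(\ref{nec}) is therefore
at least
\[
\frac{\sqrt j\,(j+3)}{2(j+1)^{3/2}}
+\frac{(j-1)^2}{2.03\sqrt{j(j+1)}} .
\]
For $j=5$ the two terms exceed $0.60$ and $1.43$. For $j\ge6$ they
exceed $0.5$ and $1.8$. In both cases the sum exceeds $2$.

In the remaining cases we set $\alpha_1=1$ and $\alpha_2=R$. For fixed
$A$ and $B$, consider the affine functions
$G_q(R)=R/B-1/A-w(q)$. They are nonnegative at the original value of
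$R$.

\emph{Case $j=4$.} Since $B>9$, the function $G_4$ is decreasing. Since
$A<(\sqrt5-1)^2$, we have $G_5(0)<0$, so $G_5$ is increasing. Their
common value at the crossing point
\[
R=\frac{9(5-\sqrt5)}{9\sqrt5-19}\in(22,\,22.2)
\]
is therefore nonnegative, and we may use this $R$. Here
$M=w(4)=w(5)<1.467$. For $2\le r\le\sqrt5$, $(r-1)^2/r^3$ increases and
$(r+1)^2/r^3$ decreases, so
\[
h\ge\frac{22}{8}+\frac{(\sqrt5+1)^2}{5^{3/2}}>3.686 .
\]
As $\Pi_4<80.25$, the left side of Eq.~(\ref{nec}) exceeds
$0.573+0.907=1.480>M$.

\emph{Case $j=3$.} Since $A<1$, we have $G_4(0)<0$, so $G_4$ is
increasing and $G_4(35)\ge0$. At $R=35$ we have $M=w(4)=26/9$, so we
may use this $R$. Then
\begin{gather*}
\Phi(3)=136-72\sqrt3-\tfrac{104}{9}<-0.263,\\
72/\Pi_3>1.292,\\
h=36\gamma^{-1/2}-68\gamma^{-1}+36\gamma^{-3/2}.
\end{gather*}
The second derivative of $h$ in $\gamma$ has the sign of
$27r^2-136r+135$, which is negative for $\sqrt3\le r\le2$. Thus $h$
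lies above its chord, and $h\ge5.04+0.46\,\theta$. The left side of
Eq.~(\ref{nec}) exceeds $2.533+0.113\,\theta$. Since
$1/\theta\ge2-\theta$, the middle expression is less than
$2.363+0.263\,\theta$. This is impossible for $\theta<1$.
\end{proof}

Part (ii) concerns the structure of the optimal networks. Besides the
equality case of Eq.~(\ref{key}), it uses Chebyshev polynomials in the
manner of the diameter bounds of Ref.~\cite{CFM}.

\begin{proof}[Proof of (ii)]
By the proof of (i), every subsequence has a further subsequence with
$A=(\sqrt q-1)^2$ and $B=(\sqrt q+1)^2$, for an integer $q\ge q^*$. We
may assume that the fraction of nodes of degree at most $q$ has a limit
$\rho$. It suffices to prove that $\rho=0$. Indeed, all but $o(N)$
nodes then have degree at least $d^*$, and both assertions follow.

Since $T=4$, Eq.~(\ref{key}) gives $\eta=\delta=V_\pm=0$. Thus $s^2=q$,
and the law in the Lemma is concentrated on $(b,c)=(q,1)$.

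Fix $n\ge1$ and a node $i$. Let $\mathcal B$ and $\mathcal S$ be the
ball and the sphere of radius $n$ around $i$. Let $\zeta$ be column $i$
of the matrix
\[
T_n\!\left(\frac{\lambda_2+\lambda_N-2L}{\lambda_N-\lambda_2}\right),
\]
where $T_n$ is the Chebyshev polynomial of the first kind. The
following estimates hold as $N\to\infty$, uniformly in $i$.

The vector $\zeta$ is supported on $\mathcal B$, and its entries sum to
$\frac12(q^{n/2}+q^{-n/2})+o(1)$. Since $|T_n|\le1$ on $[-1,1]$, we
have $\|\zeta\|^2\le1+o(1)$. The Cauchy--Schwarz inequality gives
$|\mathcal B|\ge q^n/4-o(1)$. At most $\Delta|\mathcal S|$ edges leave
$\mathcal B$, so $\Delta|\mathcal S|\ge[A-o(1)]|\mathcal B|$.

Only the leading term of $T_n$ contributes to the entries of $\zeta$ on
$\mathcal S$. Each such entry equals the number of shortest paths from
$i$ times
\[
2^{n-1}\left(\frac{2}{\lambda_N-\lambda_2}\right)^n
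=\frac{q^{-n/2}}{2}+o(1).
\]
Combining these facts with the bound on $\|\zeta\|$, we obtain
\begin{equation}
\frac{Aq^n}{4\Delta}-o(1)\le|\mathcal S|\le4q^n+o(1).
\end{equation}

It follows that $\nu_n\le4q^n$. If $i$ has degree at most $q$, then
every pair $(o,i)$ has $b+c\le q$. Counting these pairs by their second
node gives
\[
\sum_{b+c\le q}\frac{\nu_n(b,c)}{\nu_n}\ge\frac{\rho A}{16\Delta}
\]
for every $n\ge1$. The same bound holds for the law in the Lemma. That
law has $b+c=q+1$, so $\rho=0$.
\end{proof}

For the R\"ossler values above, $\alpha_2/\alpha_1=32$, and
Theorem~\ref{thm:main} gives
\begin{equation}
d^*=5,\qquad M=\frac{4.48}{9}-0.14\approx0.358 .
\end{equation}
The best ER networks need about $1.11\,N\ln N$ edges for a width of
about $0.68/\ln N$. In contrast, $5N/2$ edges give the
size-independent width $M$, and no network does better asymptotically.
For the Lorenz values $\alpha_1=4.2$ and $\alpha_2=22.5$ of
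Ref.~\cite{Acharyya}, we get $d^*=14$ and $M\approx0.442$. Degree $15$
is almost tied, so this value of $d^*$ is sensitive to the rounding of
the thresholds.

Denser optimal networks can exist, which is why part (ii) is an
inequality. Take a random $3$-regular network with adjacency matrix
$\mathcal A$, conditioned to have no cycles of length at most four.
This event has probability bounded away from zero~\cite{Bollobas}.
Replace its edges by the pairs of nodes at distance two. The new
network is $6$-regular and has Laplacian $9-\mathcal A^2$. By
Eq.~(\ref{fried}) its nontrivial eigenvalues lie in $[1-o(1),9]$, so it
also attains the R\"ossler optimum.

We finally show that the constant $35$ cannot be replaced by $38$. Let
$\alpha_1=1$ and $\alpha_2=38$, so that
\[
M=w(3)=37-\tfrac{39}{2}\sqrt3<3.2251 .
\]
Start from the complete bipartite network on two sets $P$ and $Q$ of
four nodes each, and add a perfect matching inside $Q$. Nodes in $P$
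have degree $4$, nodes in $Q$ have degree $5$, and the nonzero
Laplacian eigenvalues are $4$, $6$ and $8$. A random $n$-lift replaces
each node by $n$ copies and each edge by an independent uniform
matching. By Theorem~1 of Bordenave and Collins~\cite{BC}, the new
Laplacian eigenvalues of the lift lie within $o(1)$ of the Laplacian
spectrum of the universal covering tree, with probability tending to
one.

Root this tree at a node of class $P$. Give an edge from a parent $i$
to a child $j$ the weight $t=t_1$, $t_2$ or $t_3$, according as it goes
from $Q$ to $P$, from $P$ to $Q$, or from $Q$ to $Q$. Summing
$2|u_iu_j|\le tu_i^2+u_j^2/t$ over the edges gives
\[
\Bigl|u^TLu-\sum_ik_iu_i^2\Bigr|\le\sum_im_iu_i^2 .
\]
Here $m_i=4t_2$ at the root. At the other nodes $m_i$ equals
\[
\frac1{t_1}+3t_2,\qquad\frac1{t_2}+3t_1+t_3,\qquad\frac1{t_3}+4t_1,
\]
for a node in $P$, a node in $Q$ with parent in $P$, and a node in $Q$
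with parent in $Q$, respectively.

For $(t_1,t_2,t_3)=(0.575,0.5002,0.5155)$ these three numbers are less
than $3.24$, $4.24$ and $4.24$, so $k_i-m_i\ge0.76$. For
$(t_1,t_2,t_3)=(0.418,0.658,0.591)$ they are less than $4.367$, $3.367$
and $3.367$, so $k_i+m_i\le8.367$. Both bounds also hold at the root.
The spectrum of the tree thus lies in $[0.76,8.367]$, and the lifts
have asymptotic width at least
\[
\frac{38}{8.367}-\frac1{0.76}>3.2258>M .
\]
These irregular networks beat the random regular networks of every
fixed degree.

To conclude, we have located the optimal number of edges in ER networks
exactly to leading order, and have shown that this ensemble falls short
of the best networks by a factor of order $\ln N$. The inequality
(\ref{ineq}) limits the synchronized interval of every large undirected
and unweighted network. For $\alpha_2/\alpha_1\le35$ it yields the
exact optimal width $M$, and the least number of edges that attains it
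is asymptotically $d^*N/2$. For larger ratios we have shown that the
optimum lies between $M$ and the bound (\ref{univ}), and these coincide
when $\sigma^2$ is an integer. We have not determined the optimum for
the remaining ratios, the exact point between $35$ and $38$ at which
random regular networks first lose, or the finite-size corrections.

\begin{thebibliography}{99}
\bibitem{odd} If both $N$ and the degree $d$ are odd, ``random
$d$-regular network'' means the union of $d$ independent uniform
matchings, each missing one node, conditioned to have no repeated edge.
This event has probability bounded away from zero.
Ref.~\cite{Friedman} covers this model by placing a half-loop at each
missed node, which does not change the Laplacian.
\end{thebibliography}

\end{document}
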